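\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{{\rm e}}
\newcommand{\ini}{{\rm in}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Critical mass for the PKS--NS system]{A short proof of the sharp critical mass threshold for the 3D Patlak--Keller--Segel--Navier--Stokes system near Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Wang, Wang and Wei proved that a strong Couette flow prevents blow-up in the 3D Patlak--Keller--Segel--Navier--Stokes system if the cell mass is below $16\pi^2$ and the transverse zero modes of the initial velocity are small. Their proof uses the quasilinear theory of Wei and Zhang. We prove the same theorem, for the same $H^2$ data, from scalar differential inequalities for Fourier coefficients. The main tool is an exponential weight that is compatible with products and converts the analyticity created by viscosity into damping of the non-zero modes. This damping allows the lift-up streak to be treated as a source term, so that no coordinates or unknowns adapted to the streak are needed. A short proof of blow-up above $16\pi^2$ is included.
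\end{abstract}

\maketitle

{\small {\bf Keywords:} Patlak--Keller--Segel--Navier--Stokes system; Couette flow; critical mass; lift-up effect; Wiener algebra}

\tableofcontents

\section{Introduction}

The parabolic-elliptic Patlak--Keller--Segel (PKS) system
\[
\partial_tn=\Delta n-\nabla\cdot(n\nabla c),\qquad -\Delta c=n,
\]
describes cells of density $n$ that move towards a chemical $c$ which they secrete \cite{Patlak,KS}. In the plane, the mass $8\pi$ separates global existence from blow-up \cite{BDP}. In three dimensions no mass is small enough to exclude blow-up.

A surrounding fluid can change this. Kiselev--Xu \cite{KX} prevented blow-up by mixing flows. Bedrossian--He \cite{BH} did so by shear flows, which in three dimensions reduce the problem to the two-dimensional one for the streamwise average. When the fluid obeys the Navier--Stokes (NS) equations, the stability of the shear must be proved as well. For the 3D Couette flow, Sobolev stability is due to Bedrossian--Germain--Masmoudi \cite{BGM}, and Wei--Zhang \cite{WZ} reached $H^2$ perturbations of the size of the viscosity. For the 3D PKS--NS system, Cui--Wang--Wang \cite{CWW} treated masses below $\frac{24}5\pi^2$ and small velocities on $\T\times\mathbb R\times\T$. Cui--Wang--Wang--Wei \cite{CWWW} then found the sharp mass $16\pi^2$ in the periodic setting described below. Their argument relies on the streak-adapted coordinates and good unknowns of \cite{WZ}, as does the recent work \cite{CYY} on the NS equations. We know of no other proof of their theorem, and our aim is to give an elementary one.

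Let $\T=\mathbb R/2\pi\mathbb Z$ and let the fluid be driven by the force $ne_1$. Write its velocity as $(Ay,0,0)+u$, put $\nu=A^{-1}$, and measure time in units of $A^{-1}$. The system becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_tn+y\partial_xn-\nu\Delta n=-\nu\nabla\cdot\big(n(u+\nabla c)\big),\qquad -\Delta c=n-\bar n,\\
&\partial_tu+y\partial_xu+u_2e_1-\nu\Delta u+\nabla P=\nu(ne_1-u\cdot\nabla u),\qquad \nabla\cdot u=0,\\
&(n,u)|_{t=0}=(n_\ini,u_\ini).
\end{aligned}
\right.
\end{equation}
As in \cite{CWWW}, all unknowns are $2\pi$-periodic in the Kelvin coordinates $(x-ty,y,z)$. We denote by $\bar f$ the mean of $f$, by $f_0$ its average in $x$ (the zero mode), and set $f_{\neq}=f-f_0$. The functions $c$ and $P$ have mean zero.

We prove the following two theorems, both due to \cite{CWWW}.

\begin{theorem}\label{main}
Let $n_\ini,u_\ini\in H^2(\T^3)$ satisfy $n_\ini\ge0$, $\nabla\cdot u_\ini=0$ and
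\[
M=\int_{\T^3}n_\ini\,dxdydz<16\pi^2 .
\]
There are positive constants $\epsilon$ and $C_\ini$, depending only on $\|n_\ini\|_{H^2}$ and $1-M/(16\pi^2)$, and a constant $A_1$, depending also on $\|u_\ini\|_{H^2}$, with the following property. If $A\ge A_1$ and
\begin{equation}\label{small}
\|(u_{2,\ini})_0\|_{H^2}+\|(u_{3,\ini})_0\|_{H^1}\le\epsilon,
\end{equation}
then the solution of \eqref{sys} is global. Moreover, with an absolute constant $C$,
\begin{equation}\label{bounds}
\|n(t)\|_{L^\infty}\le C_\ini,\qquad \|u(t)\|_{L^\infty}\le C\big(t+A^{\frac16}\big)\qquad(t\ge0).
\end{equation}
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
For all $A>0$ and $M>16\pi^2$ there is a smooth, positive, $x$-independent $n_\ini$ of mass $M$ for which the solution with $u_\ini=0$ has a finite lifespan $T_*$ and $\limsup_{t\to T_*}\|n(t)\|_{L^\infty}=\infty$. This solution is independent of $x$, and $u_2=u_3=0$.
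\end{theorem}

\begin{remark}
Put $I_\ini=1+\|n_\ini\|_{H^2}+\|u_\ini\|_{H^2}$. The velocity bound in \cite[Theorem 1.1]{CWWW} is $C_Mt+C_\ini+C_MA^{1/6}I_\ini^2$, which follows from \eqref{bounds}. So Theorem \ref{main} contains that result in full.
\end{remark}

\begin{remark}[Sources of the method]
Exponential Fourier weights for the NS equations go back to Foias--Temam \cite{FT}, and the radius $\sqrt{\nu t}$ is used as in Lemari\'e-Rieusset \cite{LR}. For $\ell^1$ Fourier norms see Lei--Lin \cite{LL} and \cite{ALN}. Taking time norms before summing over frequencies is the device of Chemin--Lerner \cite{CL}. Analytic norms in a sheared frame occur in Mouhot--Villani \cite{MV}. The unknowns $\Delta u_2$ and $\omega_2$ are classical, and time-integrable multipliers such as $\gamma$ below are used in \cite{BGM}. The $L^2$ bound for $n_0$ follows the plan of \cite{BH,CWWW}, with the Moser--Trudinger inequality used as in \cite{NSY} and the truncation of \cite{JL}. Section \ref{sec:sharp} is a variant of the usual localized virial argument \cite{Nagai,CWWW}.

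What we have not found elsewhere is the use of the weight \eqref{W} and the amplitude \eqref{theta} to control the streak. Apart from standard parabolic theory and Sobolev-type inequalities, the only result quoted without proof is the Moser--Trudinger inequality \eqref{MT}.
\end{remark}

\noindent\textbf{Notations.}
\begin{itemize}
\item We expand $f=\sum_{(k,j,l)\in\mathbb Z^3}\wh f(t)\,\e^{i(kx+\eta y+lz)}$, where $\eta=j-kt$, and put
\[
\xi=(k,\eta,l),\qquad \rho=(k^2+l^2)^{\frac12}.
\]
On Fourier coefficients, $\partial_t+y\partial_x$ acts as $d/dt$ (written with a dot), $\nabla$ acts as $i\xi$, and products become convolutions. The label $(k,j,l)$ is held fixed in time derivatives and suprema, and $\sum$ runs over labels. Note that $|\xi|\ge1$ unless the label is zero.
\item $X\lesssim Y$ means $X\le CY$, and $C$ always denotes an absolute constant.
\item $T_*$ is the lifespan given by Lemma \ref{lem:local}. We work on $[0,T]$ with $T<T_*$.
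\end{itemize}

\section{Key ideas and proofs of the main theorems}

\subsection{Main difficulty and proof strategy}
This subsection is motivation only. The lift-up term $u_2e_1$ creates a streak, which changes the shear $y$ by a function of size $\epsilon\nu t$ for $t\le\nu^{-1}$. The linearized Couette flow amplifies a disturbance by a factor of order $1+t$, so the streak, viewed as a perturbation, can produce growth at the rate $(\epsilon\nu t)^{1/2}$. For large $t$ this far exceeds the enhanced dissipation rate $\nu^{1/3}$. For this reason the earlier proofs put the streak into the linear operator.

We use instead that at time $t$ the streak is analytic with radius $\lambda\sim(\nu t)^{1/2}$. Since $\dot\eta=-k$, the weight $\exp(\lambda\eta\,{\rm sgn}\,k)$ decreases at the rate $\lambda|k|$, which beats $(\epsilon\nu t)^{1/2}$ for small $\epsilon$. We fold this weight at $\eta=-kt/4$, beyond which viscosity provides the same damping. The folded weight is the exponential of a seminorm, so it costs nothing in products.

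\subsection{The weight and the norms}
Let $K\ge1$ be a parameter. Define
\[
\tau=\min\{t,\nu^{-1}\},\qquad \lambda=K^{-1}\min\{\nu^{\frac23}t,\ (\nu t)^{\frac12},\ 1\},\qquad \Lambda=\lambda+\nu^{\frac13},
\]
and
\begin{equation}\label{W}
W=2\lambda\min\{|4\eta+k\tau|,\ \nu^{-3}\}.
\end{equation}
Then $W\ge0$, $W|_{t=0}=0$, and $W$ is subadditive in the label. The cutoff $\nu^{-3}$ serves only to make all norms finite a priori. We also set
\[
\begin{aligned}
&\gamma=\frac{|k|\rho}{|\xi|^2},&&\sigma=\Lambda+\frac{|k|}\rho,&&\mu=\Lambda+\lambda|k|+\gamma+\tfrac12\nu|\xi|^2&&\text{if }k\ne0,\\
&\gamma=0,&&\sigma=\Lambda,&&\mu=\tfrac12\nu|\xi|^2&&\text{if }k=0.
\end{aligned}
\]
We shall have $\nu\le1$, so $\nu^{1/3}\le\Lambda\le2$ and $\Lambda+\gamma\le\sigma\le3$. For $k\neq0$ we have $\gamma\ge k^2/|\xi|^2$, and the inequality of arithmetic and geometric means gives
\begin{equation}\label{mu}
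\mu\gtrsim\nu^{\frac13}+\nu^{\frac23}|\xi|+(\lambda+\nu^{\frac12})|k|\qquad(k\ne0).
\end{equation}
Our norms are
\[
\|f(t)\|=\sum\e^W|\wh f|,\qquad [f]=\sum\sup_{[0,T]}\e^W|\wh f|,\qquad \|f\|_X=[f]+\int_0^T\|\mu f\|\,dt,
\]
where $\mu$ acts as a Fourier multiplier. The same notation is used for a family of numbers indexed by labels. By subadditivity of $W$,
\[
\|f(t)\|_{L^\infty}\le\|f(t)\|\le[f],\qquad \|fg\|\le\|f\|\|g\|,\qquad [fg]\le[f][g].
\]

\subsection{Decomposition of the velocity}
Write
\[
u=\bar u+Ue_1+b+v,\qquad U=(u_1)_0-\bar u_1,\qquad b=(0,u_2,u_3)_0-(0,\bar u_2,\bar u_3),\qquad v=u_{\neq}.
\]
The means $\bar u_2,\bar u_3$ are constant, and $\dot{\bar u}_1=\nu\bar n-\bar u_2$. Transport by $\bar u$ only rotates the phase of each Fourier coefficient, so it will not affect any Fourier estimate. We measure $v$ by one scalar per label. For $k\neq0$ let
\begin{equation}\label{theta}
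\omega=l\wh v_1-k\wh v_3,\qquad q=|\xi|^2\wh v_2,\qquad
\theta=\theta_1+\theta_2=\frac{|\omega|}\rho+\frac{|q|}{\rho(|k|+\Lambda|\xi|)},
\end{equation}
and let $\theta=0$ for $k=0$.

\subsection{Bootstrap argument}
Let $c_0>0$ be a small absolute constant. Until the end of Section \ref{sec:density} we assume that the data are as in Theorem \ref{main}, that \eqref{small} holds, and that
\begin{equation}\label{par}
\epsilon K^2\le c_0,\qquad \nu\le\min\{\epsilon^{15},I_\ini^{-100}\}.
\end{equation}
Put $N=\nu^{-1/20}$. Then
\begin{equation}\label{par2}
\nu^{\frac16}N^2\le\epsilon,\qquad K^{\frac32}\le N,\qquad I_\ini\le\nu^{\frac1{25}}N.
\end{equation}
The bootstrap hypothesis is
\begin{equation}\label{H}
\|b\|_X\le\epsilon^{\frac12},\qquad \|\theta\|_X+\|n_{\neq}\|_X\le N,\qquad [n_0]\le K^{\frac32}.
\end{equation}

\begin{proposition}\label{p1}
Under \eqref{H}, $\|b\|_X\lesssim\epsilon$ and $\|U(t)\|\lesssim\epsilon(\nu^{-1/6}+t)$.
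\end{proposition}

\begin{proposition}\label{p2}
Under \eqref{H}, $\|\theta\|_X\lesssim(\nu^{1/150}+\epsilon K^2)N$ and $\|n_{\neq}\|_X\lesssim1+\|n_\ini\|_{H^2}$.
\end{proposition}

\begin{proposition}\label{p3}
There is $H\ge1$, depending only on $\|n_\ini\|_{H^2}$ and $1-M/(16\pi^2)$, such that under \eqref{H},
$[n_0]\lesssim\|n_\ini\|_{H^2}+H^2K+K^{5/4}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $K$, in terms of $H$ and $\|n_\ini\|_{H^2}$, so large that Proposition \ref{p3} gives $[n_0]\le\frac12K^{3/2}$. Then set $\epsilon=c_0K^{-2}$ and $A_1=\max\{\epsilon^{-15},I_\ini^{100}\}$, so that \eqref{par} holds for $A\ge A_1$. If $c_0$ is small, the three propositions improve each inequality of \eqref{H} by a factor $\frac12$. By Lemma \ref{lem:data}, \eqref{H} holds for $T=0$ (enlarge $K$ at the first step if necessary). By Lemma \ref{lem:local}, the norms are continuous in $T$. Hence \eqref{H} holds for every $T<T_*$.

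It follows that $\|n\|_{L^\infty}\le K^{3/2}+C(1+\|n_\ini\|_{H^2})=:C_\ini$. Since $|\wh v|\lesssim\theta$ by \eqref{profile} below, and $|\bar u|\lesssim I_\ini+t$,
\[
\|u(t)\|_{L^\infty}\lesssim|\bar u|+\|U\|+\|b\|+\|\theta\|\lesssim t+\nu^{-\frac16}.
\]
The continuation criterion in Lemma \ref{lem:local} now gives $T_*=\infty$.
\end{proof}

\section{A priori estimates}

The first lemma is the core of the paper.

\begin{lemma}[Damping]\label{lem:damp}
Suppose that, for each non-zero label, $h\ge0$ is absolutely continuous, $G\ge0$, and
\[
\dot h\le\big((2\Lambda+\gamma)\mathbf 1_{k\ne0}-\nu|\xi|^2\big)h+G .
\]
Then
\begin{equation}\label{duh}
\e^{W(t)}h(t)\lesssim\e^{-\int_0^t\mu}h(0)+\int_0^t\e^{-\int_s^t\mu}\,\e^{W(s)}G(s)\,ds .
\end{equation}
Consequently,
\begin{equation}\label{X}
\|h\|_X\lesssim\|h(0)\|+\int_0^T\|G\|\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Since $\int_s^T\mu(t)\exp(-\int_s^t\mu)\,dt\le1$, \eqref{duh} implies \eqref{X}. By Gr\"onwall's inequality, \eqref{duh} follows from
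\begin{equation}\label{claim}
W(t)-W(s)+\int_s^t\big((2\Lambda+\gamma)\mathbf 1_{k\ne0}-\nu|\xi|^2+\mu\big)\le C\qquad(0\le s\le t).
\end{equation}
The function $\lambda$ is concave and nondecreasing, vanishes at $0$, and is constant for $t\ge\nu^{-1}$. Hence
\[
\lambda(t)-\lambda(s)\le\sqrt{\nu(t-s)},\qquad 0\le\dot\lambda\le\nu^{\frac23},\qquad \dot\lambda\tau\le\lambda\le\nu^{\frac23}\tau .
\]
If $k=0$, then $W(t)-W(s)\le8\sqrt{\nu(t-s)}\,|\eta|\le32+\frac12\nu(t-s)|\xi|^2$, which is \eqref{claim}.

Let $k\ne0$. By symmetry we may take $k>0$. Put $\zeta=4\eta+k\tau$, so that $-4k\le\dot\zeta\le-3k$. The part of $\dot W$ that contains $\dot\lambda$ is at most $2\dot\lambda|\zeta|\le8\nu^{2/3}|\eta|+2\lambda k$. Therefore, for almost every $t$,
\[
\dot W+4\lambda k\le8\nu^{\frac23}|\eta|+
\begin{cases}
0,&0<\zeta<\nu^{-3},\\
14\lambda k,&-\nu^{-3}<\zeta<0,\\
6\lambda k,&|\zeta|>\nu^{-3}.
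\end{cases}
\]
In the second case $k\tau<4|\eta|$, so $\lambda k\le4\nu^{2/3}|\eta|$. In the third case $\nu^{-3}<5|\xi|/\nu$, so $6\lambda k\le6|\xi|\le30\nu^2|\xi|^2\le\frac18\nu|\xi|^2$, as $\nu$ is small. In all cases,
\[
\dot W+4\lambda k\le64\nu^{\frac23}|\xi|+\tfrac18\nu|\xi|^2\le C\nu^{\frac13}+\tfrac14\nu|\xi|^2 .
\]
Since $3\Lambda+\lambda k\le4\lambda k+3\nu^{1/3}$, the left side of \eqref{claim} is at most
\[
\int_s^t\big(C\nu^{\frac13}+2\gamma-\tfrac14\nu|\xi|^2\big)\le C\nu^{\frac13}(t-s)+2\pi-\tfrac1{48}\nu(t-s)^3\le C.
\]
Here we used $\int_{\mathbb R}\gamma\,dt=\pi$ and $\int_s^t\eta^2\ge k^2(t-s)^3/12$.
\end{proof}

The next lemma shows that $\theta$ controls $v$ and satisfies an inequality of this type.

\begin{lemma}[The amplitude]\label{lem:theta}
Let $k\neq0$ and $f=\nu\big(ne_1-(u-\bar u)\cdot\nabla u\big)$. Then
\begin{gather}
|\wh v_1|\le3\theta,\qquad|\wh v_2|\le(\Lambda+\gamma)\theta,\qquad|\wh v_3|\le\sigma\theta,\label{profile}\\
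\dot\theta\le\big(2\Lambda+\gamma-\nu|\xi|^2\big)\theta+C\Lambda^{-1}\big(\sigma|\wh f_1|+|\wh f_2|+|\wh f_3|\big).\label{thetaeq}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{theta},
\begin{equation}\label{v2}
|\wh v_2|=\frac{\rho(|k|+\Lambda|\xi|)}{|\xi|^2}\,\theta_2\le(\gamma+\Lambda)\theta_2,\qquad \frac{|\eta\wh v_2|}\rho\le\Big(\frac{|k|}{|\xi|}+\Lambda\Big)\theta_2\le\sigma\theta_2 .
\end{equation}
Incompressibility gives $\rho^2\wh v_1=l\omega-k\eta\wh v_2$ and $\rho^2\wh v_3=-k\omega-l\eta\wh v_2$. This proves \eqref{profile}.

Differentiating $\xi\cdot\wh v=0$ in time gives $i|\xi|^2\wh P=\xi\cdot\wh f-2k\wh v_2$. Using also $\frac d{dt}|\xi|^2=-2k\eta$, we obtain from \eqref{sys}
\begin{align*}
\dot q+\nu(|\xi|^2+i\bar u\cdot\xi)q&=\rho^2\wh f_2-\eta(k\wh f_1+l\wh f_3),\\
\dot\omega+\nu(|\xi|^2+i\bar u\cdot\xi)\omega&=-l\wh v_2+l\wh f_1-k\wh f_3 .
\end{align*}
Because $\Lambda$ is nondecreasing, $\frac d{dt}(|k|+\Lambda|\xi|)\ge-\Lambda|k|\ge-\Lambda(|k|+\Lambda|\xi|)$. With \eqref{v2}, this yields
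\begin{align*}
\dot\theta_2&\le(\Lambda-\nu|\xi|^2)\theta_2+\Lambda^{-1}\big(|k|\rho^{-1}|\wh f_1|+|\wh f_2|+|\wh f_3|\big),\\
\dot\theta_1&\le-\nu|\xi|^2\theta_1+(\Lambda+\gamma)\theta_2+|\wh f_1|+|\wh f_3| .
\end{align*}
The sum of these two inequalities is \eqref{thetaeq}.
\end{proof}

\begin{lemma}[Initial data]\label{lem:data}
We have $\|n(0)\|\lesssim\|n_\ini\|_{H^2}$, $\|U(0)\|\lesssim I_\ini$, $\|b(0)\|\lesssim\epsilon$ and $\|\theta(0)\|\lesssim\nu^{1/150}N$.
\end{lemma}

\begin{proof}
At $t=0$ the weight is $1$, and $\sum|\wh f|\lesssim\|f\|_{H^2}$. This gives the first two bounds and $\|b_2(0)\|\lesssim\epsilon$. The coefficients of $b_3$ with $l=0$ have sum $\lesssim\|b_3\|_{H^1}$. For $l\ne0$ we have $|\wh b_3|=|\eta\wh b_2/l|$, and $\sum_{\eta,\,l\neq0}\eta^2l^{-2}(\eta^2+l^2)^{-2}<\infty$. So these coefficients have sum $\lesssim\|b_2\|_{H^2}$ by the Cauchy--Schwarz inequality.

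Finally, $|\omega|\le\rho|\wh v|$, and $|q|\le\rho|\xi||\wh v|$ by incompressibility. Hence at $t=0$,
\[
\theta\le\Big(1+\frac{|\xi|}{|k|+\nu^{1/3}|\xi|}\Big)|\wh v|\lesssim\nu^{-\frac1{30}}\Big(\frac{|\xi|}{|k|}\Big)^{\frac9{10}}|\wh v| .
\]
Since $\sum_{k\ne0}|k|^{-9/5}|\xi|^{-11/5}<\infty$, we get $\|\theta(0)\|\lesssim\nu^{-1/30}I_\ini\le\nu^{1/150}N$.
\end{proof}

From now on we assume \eqref{H}. By \eqref{mu} and \eqref{profile}, each $f\in\{v,n_{\neq},\nabla c_{\neq}\}$ satisfies
\begin{equation}\label{nz}
[f]+\nu^{\frac13}\int_0^T\|f\|\,dt+\nu^{\frac23}\int_0^T\big(\|\nabla f\|+(\nu t)^{-\frac12}\|f\|\big)\,dt\lesssim N .
\end{equation}
For the last term, split the integral at $t=\nu^{-1/3}$ and use the first two terms. Hence, if $J$ is the zero mode of a product of two such functions, then
\begin{equation}\label{J}
[J]\lesssim N^2,\qquad \nu\int_0^T\|\nabla J\|\,dt\lesssim\nu^{\frac13}N^2\le\epsilon .
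\end{equation}

\section{Estimates for the zero modes of the velocity: Proof of Proposition \ref{p1}}

Let $f(t,y,z)$ solve $\partial_tf+\nu\bar u\cdot\nabla f-\nu\Delta f=\nu F$. For $\xi\ne0$, Lemma \ref{lem:damp} gives
\begin{equation}\label{heat}
\e^{W(t)}|\wh f(t)|\lesssim\e^{-\nu t|\xi|^2/2}|\wh f(0)|+\nu\int_0^t\e^{-\nu(t-s)|\xi|^2/2}\,\e^{W(s)}|\wh F(s)|\,ds .
\end{equation}
The kernel satisfies $\nu\int_0^t\e^{-\nu(t-s)|\xi|^2/2}ds\lesssim\min\{\nu\tau,|\xi|^{-2}\}$. In particular,
\begin{equation}\label{grad}
\|\nabla f(t)\|\lesssim(\nu t)^{-\frac12}\|f(0)\|+[g]\qquad\text{if }|\wh F|\le|\xi||\wh g| .
\end{equation}

\begin{lemma}\label{lem:zero}
Let $a=\nu U$ and $p(t)=\nu^{5/6}+\nu\tau$. Then
\begin{align}
&\|b\|_X\lesssim\epsilon,&&\|\nabla b\|\lesssim\epsilon(\nu t)^{-\frac12}+N^2,\label{b}\\
&\|a\|\lesssim\epsilon p\lesssim\epsilon K^2\Lambda(\lambda+\nu^{\frac12}),&&\|\nabla a\|\lesssim\epsilon K\Lambda+N\nu^{\frac12}t^{-\frac12}.\label{a}
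\end{align}
\end{lemma}

\begin{proof}
The field $b$ solves the equation above, with $F$ the two-dimensional Leray projection of $-\nabla\cdot(b\otimes b+J)$ and $J$ the $(y,z)$ block of $(v\otimes v)_0$. By \eqref{X}, \eqref{J} and $\nu\|\nabla b\|\le2\|\mu b\|$,
\[
\|b\|_X\lesssim\epsilon+\nu\int_0^T\|b\|\|\nabla b\|\,dt\lesssim\epsilon+\|b\|_X^2\lesssim\epsilon .
\]
The gradient bound in \eqref{b} follows from \eqref{grad}.

The function $a$ solves the same equation with
\[
F=-b_2+\nu(n_0-\bar n)-\nabla\cdot(ba+\nu J),\qquad J=(v_1v)_0 .
\]
Write $f^*=\sup_{[0,T]}\e^W|\wh f|$, so that $[f]=\sum f^*$. As $p$ is nondecreasing, \eqref{heat} gives
\begin{equation}\label{apoint}
\e^W|\wh a|\lesssim\nu\e^{-\nu t|\xi|^2/2}|\wh U(0)|+\min\{\nu\tau,|\xi|^{-2}\}\,b^*+\frac{\nu(n_0^*+J^*)+p(t)\,(ba/p)^*}{|\xi|}.
\end{equation}
Divide by $p(t)$, take the supremum in $t$, and sum. We obtain
\[
[a/p]\lesssim\nu^{\frac16}N^2+[b]+[b][a/p]\lesssim\epsilon+\epsilon[a/p],
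\]
and so $[a/p]\lesssim\epsilon$. Next multiply \eqref{apoint} by $|\xi|$ and sum. Since $|\xi|\min\{\nu\tau,|\xi|^{-2}\}\le(\nu\tau)^{1/2}$ and $\nu N^2\le\epsilon p$,
\[
\|\nabla a\|\lesssim N\nu^{\frac12}t^{-\frac12}+\epsilon(\nu\tau)^{\frac12}+\epsilon p .
\]
Considering $\tau\le\nu^{-1/3}$ and $\tau\ge\nu^{-1/3}$ separately, we find $(\nu\tau)^{1/2}\le K\Lambda$ and $\nu\tau\le K^2\Lambda\lambda$. Also $\nu^{5/6}\le\Lambda\nu^{1/2}$ and $\nu\tau\le(\nu\tau)^{1/2}$. This proves \eqref{a}.
\end{proof}

Proposition \ref{p1} is contained in this lemma.

\section{Estimates for the non-zero modes: Proof of Proposition \ref{p2}}

\subsection{The velocity}
Let $V=v+Ue_1$. The force in Lemma \ref{lem:theta} satisfies
\[
f_{\neq}=-\nu(V\cdot\nabla V)_{\neq}+\nu\big(n_{\neq}e_1-b\cdot\nabla v-v\cdot\nabla b\big).
\]
Let $G_1$ and $G_2$ be the contributions of these two terms to the source in \eqref{thetaeq}. For $G_2$, we use $\Lambda^{-1}\le\nu^{-1/3}$, \eqref{nz} and \eqref{b}:
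\begin{equation}\label{G2}
\int_0^T\|G_2\|\,dt\lesssim\nu^{\frac23}\int_0^T\big(\|n_{\neq}\|+\|b\|\|\nabla v\|+\|v\|\|\nabla b\|\big)dt\lesssim\epsilon N+\nu^{\frac13}N^3\lesssim\epsilon N .
\end{equation}

For $G_1$, put $\vartheta=\theta$ if $k\ne0$ and $\vartheta=|\wh U|$ if $k=0$. Then \eqref{profile} holds for all labels, with $(V,\vartheta)$ in place of $(v,\theta)$. In the next lemma, primes indicate the label at which a quantity is evaluated.

\begin{lemma}\label{lem:bil}
If $\xi=\xi'+\xi''$ and $k\ne0$, then
\[
|\wh V'\cdot\xi''|\big(\sigma|\wh V_1''|+|\wh V_2''|+|\wh V_3''|\big)\lesssim\Big(|k'|+|k''|+\mathbf 1_{k'\ne0}(\Lambda+\gamma')|\xi''|\Big)\vartheta'\vartheta''.
\]
\end{lemma}

\begin{proof}
The second factor on the left is $\lesssim(\sigma+\sigma'')\vartheta''\lesssim\vartheta''$. So the terms $\wh V_1'k''$ and $\wh V_2'\eta''$ are handled directly by \eqref{profile}, the latter being zero if $k'=0$. The term $\wh V_3'l''$ is also zero if $k'=0$. Otherwise it contributes at most $C\sigma'(\sigma+\sigma'')|l''|\vartheta'\vartheta''$. Now $\sigma''|l''|\le\Lambda|\xi''|+|k''|$, and since $|l''|\le\rho+\rho'$,
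\[
\sigma\sigma'|l''|\le4\Lambda|\xi''|+\frac{|k||k'|}{\rho\rho'}(\rho+\rho')\le4\Lambda|\xi''|+|k'|+|k| .
\]
As $|k|\le|k'|+|k''|$, the lemma follows.
\end{proof}

Put $E=\|\theta\|$, $D=\|\mu\theta\|$ and $R=\|(\Lambda+\gamma)\theta\|$. By \eqref{H}, $\sup E+\int_0^TD\,dt\le N$. By \eqref{mu}, the definition of $\mu$ and the Cauchy--Schwarz inequality,
\[
\|k\theta\|\lesssim\frac D{\lambda+\nu^{1/2}},\qquad\big\||\xi|\theta\big\|\lesssim\Big(\frac{ED}\nu\Big)^{\frac12},\qquad R\lesssim\min\{E,D\}\le(ED)^{\frac12}.
\]
Summing Lemma \ref{lem:bil} with the weight $\e^W\le\e^{W'}\e^{W''}$, and then using \eqref{a}, we get
\begin{align*}
\|G_1\|&\lesssim\frac\nu\Lambda\Big((E+\|U\|)\|k\theta\|+R\big\||\xi|\theta\big\|+R\|\nabla U\|\Big)\\
&\lesssim\nu^{\frac16}ED+\frac{\|a\|}{\Lambda(\lambda+\nu^{1/2})}D+\frac{\|\nabla a\|}\Lambda R\\
&\lesssim(\nu^{\frac16}N+\epsilon K^2)D+\nu^{\frac16}Nt^{-\frac12}R .
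\end{align*}
Since $\int_0^Tt^{-1/2}R\,dt\lesssim\sup R+\int_0^TR\,dt\lesssim N$, it follows that $\int_0^T\|G_1\|\,dt\lesssim\epsilon K^2N$. Together with \eqref{G2}, \eqref{X} and Lemma \ref{lem:data}, this proves the bound for $\|\theta\|_X$.

\subsection{The density}
With $g=b+v+\nabla c$, the density equation reads
\begin{equation}\label{neq}
\partial_tn+y\partial_xn+\nu\bar u\cdot\nabla n-\nu\Delta n=-a\,\partial_xn-\nu\nabla\cdot(ng).
\end{equation}
Its zero mode is
\begin{equation}\label{n0}
\partial_tn_0+\nu\bar u\cdot\nabla n_0-\nu\Delta n_0=-\nu\nabla\cdot(n_0g_0+J),\qquad g_0=b+\nabla c_0,\quad J=(n_{\neq}g_{\neq})_0 .
\end{equation}
By \eqref{H} and \eqref{par2}, $[n_0]+[g_0]\lesssim N$. So \eqref{grad}, \eqref{J}, \eqref{b} and $\|\nabla^2c_0\|\le[n_0]$ give
\begin{equation}\label{gradn}
\|\nabla n_0\|+\|\nabla g_0\|\lesssim N(\nu t)^{-\frac12}+N^2 .
\end{equation}
Each term of $\nabla\cdot(ng)_{\neq}$ comes from a product $f_1\nabla f_2$, where $f_1,f_2\in\{n_0,g_0,n_{\neq},g_{\neq}\}$ and at least one of them is a non-zero mode. If $f_2$ is a non-zero mode, use $[f_1]\lesssim N$ and \eqref{nz}. Otherwise use \eqref{gradn} for $f_2$ and \eqref{nz} for $f_1$. In both cases,
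\[
\nu\int_0^T\|f_1\|\|\nabla f_2\|\,dt\lesssim\nu^{\frac13}N^2+\nu^{\frac23}N^3\lesssim1 .
\]
Also $\|a\,\partial_xn_{\neq}\|\lesssim\epsilon K^2\|\mu n_{\neq}\|$ by \eqref{a} and \eqref{mu}. Applying \eqref{X} to $h=|\wh{n_{\neq}}|$ in \eqref{neq}, we obtain
\[
\|n_{\neq}\|_X\lesssim\|n_\ini\|_{H^2}+1+\epsilon K^2\|n_{\neq}\|_X .
\]
The last term is absorbed by \eqref{par}. This completes the proof of Proposition \ref{p2}.

\section{Estimates for the zero mode of the density: Proof of Proposition \ref{p3}}\label{sec:density}

In this section, spatial integrals and $L^p$ norms are over $\T^2$, and $m=\int n_0=M/(2\pi)<8\pi$. We may assume $m>0$, since otherwise $n=0$. We use the Moser--Trudinger inequality on a closed surface \cite{Fontana}: if $0\neq f\in H^1(\T^2)$ has mean zero, then $\int\exp(4\pi f^2/\|\nabla f\|_{L^2}^2)\le C$. By Young's inequality, it implies
\begin{equation}\label{MT}
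\log\int\e^f\le\frac1{16\pi}\|\nabla f\|_{L^2}^2+C .
\end{equation}

\begin{lemma}\label{lem:L2}
There is $H\ge1$, depending only on $\|n_\ini\|_{H^2}$ and $1-m/(8\pi)$, such that $\|n_0(t)\|_{L^2}\le H$ on $[0,T]$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Entropy.} Let
\[
S=\int n_0\log n_0,\qquad \mathcal F=S-\tfrac12\|\nabla c_0\|_{L^2}^2,\qquad w=\nabla(\log n_0-c_0).
\]
From \eqref{n0},
\[
\dot{\mathcal F}=-\nu\int n_0|w|^2+\nu\int(n_0\bar u+n_0b+J)\cdot w .
\]
The term with $\bar u$ vanishes, because $\int n_0w=\int\Delta c_0\nabla c_0=0$. Since $J=(ng_{\neq})_0$ and $n\ge0$, we have $|J|\le n_0\|g_{\neq}\|$. Thus $\dot{\mathcal F}\le\frac14\nu m(\|b\|+\|g_{\neq}\|)^2$, and by \eqref{H} and \eqref{nz},
\[
\mathcal F(t)-\mathcal F(0)\lesssim\|b\|_X^2+\nu^{\frac23}N^2\lesssim1 .
\]
Jensen's inequality and \eqref{MT} give
\[
\|\nabla c_0\|_{L^2}^2=\int n_0c_0\le\int n_0\log\frac{n_0}m+m\log\int\e^{c_0}\le S+\frac m{16\pi}\|\nabla c_0\|_{L^2}^2+C .
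\]
Therefore $\mathcal F\ge\frac{8\pi-m}{16\pi-m}S-C$. As $\mathcal F(0)\lesssim\|n_\ini\|_{H^2}^2$, we conclude that
\[
\int n_0\log^+n_0\le S+C\le H_0:=\frac{C(1+\|n_\ini\|_{H^2}^2)}{1-m/(8\pi)} .
\]

\textbf{Step 2: $L^2$ norm.} For $Q\ge2$, the function $f=(n_0-Q)_+$ satisfies $\|f\|_{L^1}\le H_0/\log Q$. The Gagliardo--Nirenberg inequality $\|f\|_{L^3}^3\lesssim\|f\|_{L^1}(\|\nabla f\|_{L^2}^2+\|f\|_{L^1}^2)$ then shows that, for $Q$ large in terms of $H_0$,
\[
\|n_0\|_{L^3}^3\le4\|f\|_{L^3}^3+4Q^2m\le\tfrac12\|\nabla n_0\|_{L^2}^2+CQ^2 .
\]
Multiply \eqref{n0} by $2n_0$ and integrate. With Poincar\'e's inequality, this gives
\begin{align*}
\frac d{dt}\|n_0\|_{L^2}^2&\le\nu\big(-\|\nabla n_0\|_{L^2}^2+\|n_0\|_{L^3}^3+\|J\|_{L^2}^2\big)\\
&\le\nu\big(-\tfrac12\|n_0\|_{L^2}^2+CQ^2+\|J\|_{L^2}^2\big).
\end{align*}
By \eqref{nz}, $\nu\int_0^T\|J\|_{L^2}^2dt\lesssim\nu^{2/3}N^4\le1$. So we may take $H=C(Q+\|n_\ini\|_{H^2})$.
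\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
For $k=0$ and $|\xi|\le K$ we have $W\le8\lambda|\xi|\le8$. Since $|\wh{n_0}|\le\bar n<1$,
\[
[\nabla c_0]\lesssim\sum_{k=0,\ 0<|\xi|\le K^{3/4}}\frac1{|\xi|}+K^{-\frac34}[n_0]\lesssim K^{\frac34},
\]
and hence $[n_0g_0]\lesssim K^{9/4}$. By Lemma \ref{lem:L2}, also $|\wh{n_0g_0}|\lesssim\|n_0\|_{L^2}\|g_0\|_{L^2}\lesssim H^2$. Apply \eqref{heat} to \eqref{n0} and use \eqref{J}. Splitting the sum at $|\xi|=K$, we get
\begin{align*}
[n_0]&\lesssim\bar n+\|n(0)\|+\epsilon+\sum_{k=0,\ \xi\ne0}\frac1{|\xi|}\sup_{[0,T]}\e^W|\wh{n_0g_0}|\\
&\lesssim1+\|n_\ini\|_{H^2}+H^2K+K^{-1}K^{\frac94}.\qedhere
\end{align*}
\end{proof}

\section{Sharpness of the critical mass threshold}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $n_\ini$ depend only on $Y=(y,z)$, and let $u_\ini=0$. By uniqueness the solution is independent of $x$. Then $(u_2,u_3)$ solves the unforced 2D NS equations with zero data, so it vanishes, and
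\[
\partial_tn=\nu\big(\Delta n-\nabla\cdot(n\nabla c)\big),\qquad\partial_tu_1=\nu(\Delta u_1+n)\qquad\text{on }\T^2 .
\]
The two-dimensional mass is $m=M/(2\pi)>8\pi$. The Green function $\mathcal G$ of $-\Delta$ on $\T^2$ is even and smooth away from $0$, and $\mathcal G+\frac1{2\pi}\log|Y|$ is smooth near $0$. Set
\[
\psi=2(2-\cos y-\cos z),\qquad\Gamma(Y,Y')=\tfrac12\big(\nabla\psi(Y)-\nabla\psi(Y')\big)\cdot\nabla\mathcal G(Y-Y').
\]
The kernel $\Gamma$ is bounded. It tends to $-\frac1{2\pi}$ as $Y,Y'\to0$, because $\nabla^2\psi(0)=2\,{\rm Id}$. Fix $\beta$ with $\frac4m<\beta<\frac1{2\pi}$. Since $\psi>0$ away from $0$, there is $B>0$ such that $\Gamma\le-\beta+B(\psi(Y)+\psi(Y'))$. Let $\Phi=\int\psi n$. Symmetrizing the chemotactic term and using $\Delta\psi\le4$, we obtain
\[
\dot\Phi=\nu\int n\Delta\psi+\nu\iint\Gamma(Y,Y')\,n(Y)n(Y')\le\nu m\,(4-\beta m+2B\Phi).
\]
Choose a smooth positive $n_\ini$ of mass $m$, so concentrated near $0$ that $2B\Phi(0)<\beta m-4$. Then $\dot\Phi$ stays below a negative constant. As $\Phi\ge0$, we must have $T_*<\infty$. The maximum principle gives $\|u_1(t)\|_{L^\infty}\le\nu\int_0^t\|n\|_{L^\infty}ds$, so Lemma \ref{lem:local} shows that $n$ is unbounded as $t\to T_*$.
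\end{proof}

\appendix
\section{Local theory}

\begin{lemma}\label{lem:local}
Let $n_\ini,u_\ini\in H^2$ with $n_\ini\ge0$ and $\nabla\cdot u_\ini=0$. Then \eqref{sys} has a unique maximal solution in $C([0,T_*);H^2)\cap L^2_{\rm loc}([0,T_*);H^3)$. It is smooth for $t>0$ and conserves mass, and $n>0$ for $t>0$ unless $n_\ini=0$. If $T_*<\infty$, then $\|n\|_{L^\infty}+\|u\|_{L^\infty}$ is unbounded as $t\to T_*$. All the norms $[\,\cdot\,]$ and $\|\cdot\|_X$ used above are finite and continuous in $T\in[0,T_*)$.
\end{lemma}

\begin{proof}
This is standard; we recall the argument, with constants that may depend on $\nu$ and on a bounded time interval. On such an interval $|\xi|$ is comparable to $|(k,j,l)|$. After eliminating $P$, the system for $w=(n,u)$ in Kelvin coordinates is a uniformly parabolic equation with coefficients depending only on $t$. Its right side $\mathcal N$ consists of bounded multipliers applied to $w$, $\nabla\cdot(u\otimes u)$ and $\nabla\cdot(n(u+\nabla c))$. Since $H^2$ is an algebra, the Duhamel map is a contraction in $C_tH^2\cap L^2_tH^3$ for a time depending on $\|w(0)\|_{H^2}$. Smoothness follows from parabolic regularity, and positivity from the strong maximum principle.

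The estimates $\|\nabla c\|_{L^\infty}\le C'\|n\|_{L^\infty}$ and $\|fg\|_{H^2}\le C'(\|f\|_{L^\infty}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{L^\infty})$ give
\[
\frac d{dt}\|w\|_{H^2}^2\le C'(1+\|w\|_{L^\infty}^2)\|w\|_{H^2}^2,
\]
which is the continuation criterion.

Finally, $\mathcal N\in L^2(0,T;H^2)$, so $\sum\int_0^T|\wh{\mathcal N}|\,dt<\infty$. Integrating the equation for each coefficient, we get
\[
\sum\Big(\sup_{[0,T]}|\wh w|+\int_0^T|\xi|^2|\wh w|\,dt\Big)<\infty .
\]
For fixed $\nu$, the quantities $W$, $\mu/(1+|\xi|^2)$ and $1/p$ are bounded, and $\theta\le(1+\nu^{-1/3})|\wh v|$. So the norms are finite, and they are continuous in $T$ by dominated convergence.
\end{proof}

\end{document}
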